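\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Nonlinear local triple derivations]{Nonlinear local triple derivations and an infinitesimal Mazur--Ulam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be any mapping from a connected open subset of a C$^*$-algebra into the algebra. We prove that if each increment $\Delta(a)-\Delta(b)$ is the value at $a-b$ of some triple derivation, then $\Delta$ is a triple derivation plus a constant. This follows from an infinitesimal Mazur--Ulam theorem which holds in every Banach space with no regularity assumption. We obtain the corresponding description for all JB$^*$-triples, and show that on a JBW$^*$-triple only normal functionals need be tested. In particular, weak$^*$-local triple derivations are continuous.
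\end{abstract}

\maketitle

\section{Introduction}

A linear mapping is a \emph{local derivation} when each of its values can be matched by a derivation. R.~Kadison \cite{Kad} showed that continuous local derivations from a von Neumann algebra into a dual bimodule are derivations. B.E.~Johnson \cite{John} reached the same conclusion for all C$^*$-algebras and Banach bimodules, with no continuity assumption.\smallskip

The ternary counterpart of this theory concerns JB$^*$-triples, among which are the C$^*$-algebras with the product $\{a,b,c\}=\frac12(ab^*c+cb^*a)$. A \emph{triple derivation} on a JB$^*$-triple $E$ is a complex linear mapping $\delta:E\to E$ such that
$$\delta\{a,b,c\}=\{\delta(a),b,c\}+\{a,\delta(b),c\}+\{a,b,\delta(c)\}.$$
A \emph{local triple derivation} is a linear mapping which agrees at each point with some triple derivation. M.~Mackey \cite{Mack} proved that the continuous ones on a JBW$^*$-triple are triple derivations. Our starting point is the theorem of M.~Burgos, F.J.~Fern\'andez-Polo, J.J.~Garc\'es and A.M.~Peralta \cite{BFGP}, which gives this conclusion for bounded local triple derivations on unital C$^*$-algebras and unital JB$^*$-algebras. It was extended in \cite{BFP} to all JB$^*$-triples, without boundedness. It was extended again in \cite{BCP} to \emph{weak-local} triple derivations, which are the linear mappings $T$ such that for each $a\in E$ and $\varphi\in E^*$ some triple derivation $\delta$ satisfies $\varphi T(a)=\varphi\delta(a)$.\smallskip

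All these results assume linearity. Following P.~\v{S}emrl \cite{Sem}, one may ask instead that a single derivation match the mapping at any two given points. Such \emph{2-local} triple derivations are known to be triple derivations on von Neumann algebras \cite{KOPR} and on continuous JBW$^*$-triples \cite[Theorem 4.7]{HKPR}; the latter paper asks about general real and complex JB$^*$-triples. For associative derivations on C$^*$-algebras, the 2-local and weak-2-local problems have recently been solved in \cite{HLL,TX}.\smallskip

A 2-local mapping is everywhere defined and homogeneous. We consider a hypothesis, modelled on that of the Kowalski--S{\l}odkowski theorem \cite{KS}, which involves neither property. By a \emph{domain} we mean a non-empty connected open set.

\begin{problem}\label{pb1}
Let $U$ be a domain in a C$^*$-algebra or JB$^*$-triple $E$, and let $\Delta:U\to E$ be any mapping. Suppose that for all $a,b\in U$ there is a triple derivation $\delta_{a,b}$ with
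\begin{equation}\label{incr}
\Delta(a)-\Delta(b)=\delta_{a,b}(a-b).
\end{equation}
Is $\Delta$ a triple derivation plus a constant?
\end{problem}

For linear $\Delta$, condition \eqref{incr} says exactly that $\Delta$ is a local triple derivation. A second question was left open, even for linear mappings, by M.~Burgos, J.C.~Cabello and A.M.~Peralta. On a JBW$^*$-triple, \emph{weak$^*$-local} triple derivations are defined like weak-local ones, with $\varphi$ restricted to the predual.

\begin{problem}\label{pb2}\cite[Problem 2.2]{BCP}
Must a weak$^*$-local triple derivation on a JBW$^*$-triple be continuous?
\end{problem}

We solve both problems. For a non-zero vector $x$ in a Banach space $X$, put
$$J(x)=\{\varphi\in X^*:\|\varphi\|=1,\ \varphi(x)=\|x\|\}.$$
A mapping $\Delta:U\subseteq X\to X$ will be called \emph{conservative} if
\begin{equation}\label{cons}
\re\varphi\big(\Delta(a)-\Delta(b)\big)=0
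\end{equation}
for all $a\neq b$ in $U$ and all $\varphi\in J(a-b)$. Triple derivations are conservative \cite{BF}, so \eqref{incr} implies \eqref{cons}. This observation was used in \cite{BFP,BCP} to obtain the continuity of linear mappings.\smallskip

Our central result, Theorem \ref{tBanach}, states that \emph{every conservative mapping on a domain of an arbitrary Banach space is continuous and real affine}. For continuous mappings this can be derived from the existence of flows, as in R.H.~Martin's theorem \cite{Mar}, and the Mazur--Ulam theorem. The new point is that no regularity, not even measurability, is required.\smallskip

In Section 3 we describe the conservative mappings on every JB$^*$-triple, and determine exactly when all of them are triple derivations up to a constant (Theorem \ref{tJB}). Problem \ref{pb1} has a positive answer for all C$^*$-algebras and JB$^*$-algebras (Corollary \ref{cCstar}). In general the only obstruction is a conjugate linear term coming from Hilbert space factors. In Section 4 we show that on a JBW$^*$-triple it suffices to assume \eqref{cons} for normal functionals (Theorem \ref{tJBW}). This gives a positive answer to Problem \ref{pb2} and to its nonlinear version.

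\section{Conservative mappings on Banach spaces}

Condition \eqref{cons} depends only on the underlying real space. Thus, up to the end of the proof of Theorem \ref{tBanach}, $X$ is a real Banach space and $U\subseteq X$ is open and non-empty. Open balls are denoted by $B(x,r)$. A bounded real linear operator $S$ is \emph{skew-hermitian} if it is conservative. This is equivalent to $\exp(tS)$ being an isometry for every real $t$ (see \cite[\S3]{BD}).\smallskip

We say that $\Delta:U\to X$ is \emph{semi-conservative} if, for all $a\ne b$ in $U$, \eqref{cons} holds for \emph{some} $\varphi\in J(a-b)$. A point $b\in U$ is \emph{regular} if \eqref{cons} holds for every $a\in U\setminus\{b\}$ and \emph{every} $\varphi\in J(a-b)$.\smallskip

If $\varphi\in J(u)$ and $\psi\in J(y)$, then $(\psi-\varphi)(y-u)\geq0$. Hence, for $t>0$,
\begin{equation}\label{mono}
\|y-u-tw\|\le\rho\quad\Longrightarrow\quad\psi(w)\ge\varphi(w)-2\rho/t .
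\end{equation}
We shall also use two classical theorems.
\begin{itemize}
\item (Br{\o}ndsted--Rockafellar \cite{BR}, applied to the norm.) Let $\varepsilon,\lambda>0$, $\|x\|>\varepsilon/\lambda$, $\|\psi\|\le1$ and $\psi(x)\ge\|x\|-\varepsilon$. Then there are $u\in X$ and $\varphi\in J(u)$ with $\|u-x\|\le\varepsilon/\lambda$ and $\|\varphi-\psi\|\le\lambda$.
\item (Mankiewicz \cite{Man}.) A surjective isometry between domains of real normed spaces extends to an affine isometry.
\end{itemize}

\begin{lemma}\label{lBaire}
Let $\Delta:U\to X$ be semi-conservative.
\begin{enumerate}[$(a)$]
\item $\Delta$ is bounded on some ball contained in $U$.
\item If $X$ is separable, the points of continuity of $\Delta$ are residual in $U$.
\item Every point of continuity of $\Delta$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that if $\|\Delta(x)-c\|\le r$ on a dense subset $D$ of an open set $V\subseteq U$, then the same holds throughout $V$. Let $a\in V$ with $w=\Delta(a)-c\ne0$. Choose $t>0$ with $a+tw\in V$, and $x_n\in D\setminus\{a\}$ tending to $a+tw$. There are $\varphi_n\in J(x_n-a)$ with $\varphi_n(w)=\varphi_n(\Delta(x_n)-c)\le r$. Since $\varphi_n(w)\to\|w\|$, the claim follows.

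By Baire's theorem one of the sets $\{x:\|\Delta(x)\|\le n\}$ is dense in a ball, which proves $(a)$. For $(b)$, cover $X$ by countably many balls of radius $\varepsilon$. The same argument shows that each non-empty open subset of $U$ contains a ball on which $\Delta$ oscillates by at most $2\varepsilon$. The union of these balls is open and dense, and we intersect these unions over $\varepsilon=1/n$.

For $(c)$, let $\Delta$ be continuous at $b$. Take $a\ne b$ and $\varphi\in J(a-b)$, and put $w=\Delta(a)-\Delta(b)$. For small $t\neq0$ choose $\varphi_t\in J(a-b+tw)$ vanishing at $\Delta(a)-\Delta(b-tw)$. Then $\varphi_t(w)\to0$ as $t\to0$, while $t(\varphi_t-\varphi)(w)\ge0$. Using both signs of $t$ gives $\varphi(w)=0$.
\end{proof}

The next proposition is the main step. Starting with a point $a$ close to $0$, we construct points $a_k\to0$ at which $\Delta$ stays almost as large as at $a$. We also arrange that this is detected from a single distant point $u$. The pigeonhole step is a form of averaging the norm along a segment; compare the averaging used for non-expansive maps in \cite{Kur}.

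\begin{proposition}\label{pHolder}
Let $\Delta:B(0,2)\to X$ be semi-conservative, with $\Delta(0)=0$ and $\|\Delta(x)\|\le1$ for all $x$. Suppose that the regular points form a residual set containing $0$. Then
$$\|\Delta(a)\|\le16\|a\|^{1/8}\qquad\text{whenever }\|a\|\le4^{-8}.$$
\end{proposition}

\begin{proof}
We may assume $\Delta(a)\ne0$. Put $\theta_0=\|a\|^{1/8}\le\frac14$ and $\theta_{k+1}=\theta_k^{3/2}$, so that $\theta_{k+1}\le\theta_k/2$. We construct $a_k,u_k\in X$ and $\varphi_k\in J(u_k)$ such that, with $w_k=\Delta(a_k)$,
\begin{gather}
\|a_k\|\le\theta_k^8,\label{i1}\\
\|u_{k+1}-u_k-\theta_k^2w_k\|\le4\theta_k^3,\label{i2}\\
\varphi_{k+1}(w_{k+1})\ge\varphi_k(w_k)-8\theta_k.\label{i3}
\end{gather}
Start with $a_0=a$, $u_0=w_0/\|w_0\|$ and any $\varphi_0\in J(u_0)$. Condition \eqref{i2} gives $\|u_{k+1}-u_k\|\le2\theta_k^2$. Therefore, as far as the construction has gone,
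\begin{equation}\label{tail}
\|u_m-u_k\|\le3\theta_k^2\qquad(m\ge k).
\end{equation}
In particular, every point within $2\theta_k^2$ of $u_k$ has norm between $\frac12$ and $\frac32$. This applies to the points $y_j$ below.

Suppose that $a_k,u_k,\varphi_k$ have been chosen, and write $\theta=\theta_k$. Fix an integer $N$ with $\theta^{-5}\le N\le2\theta^{-5}$. By residuality there is $y_0\in B(u_k+\theta^2w_k,\theta^3)$ such that all the points
$$y_j=y_0+ja_k\qquad(0\le j\le N)$$
are regular. They satisfy $\|y_j-u_k-\theta^2w_k\|\le3\theta^3$. Choose $\psi_j\in J(y_j)$. By \eqref{mono},
\begin{equation}\label{psi}
\psi_j(w_k)\ge\varphi_k(w_k)-6\theta .
\end{equation}
The sum $\sum_{j<N}(\psi_{j+1}-\psi_j)(a_k)$ telescopes and is at most $2\theta^8$. Fix $j<N$ for which the corresponding term is at most $2\theta^{13}$, and put $x=y_{j+1}$. Then
$$\|x\|-\psi_j(x)=\psi_{j+1}(y_j)-\|y_j\|+(\psi_{j+1}-\psi_j)(a_k)\le2\theta^{13}.$$
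The Br{\o}ndsted--Rockafellar theorem provides $u_{k+1}$ and $\varphi_{k+1}\in J(u_{k+1})$ with
$$\|u_{k+1}-x\|\le\theta^{12}=\theta_{k+1}^8,\qquad\|\varphi_{k+1}-\psi_j\|\le2\theta .$$
Set $a_{k+1}=x-u_{k+1}$. Then \eqref{i1} holds for $k+1$, and \eqref{i2} holds. The point $x$ is regular, $\varphi_{k+1}\in J(x-a_{k+1})$ and $\psi_j\in J(x-a_k)$. Hence
$$\varphi_{k+1}(w_{k+1})=\varphi_{k+1}(\Delta(x))\ge\psi_j(\Delta(x))-2\theta=\psi_j(w_k)-2\theta .$$
Together with \eqref{psi} this gives \eqref{i3}, and the construction is complete.

By \eqref{tail}, $(u_k)$ converges to a point $u$ with $\frac12\le\|u\|\le\frac32$, and $\|u-u_{k+1}\|\le3\theta_k^3$. Thus
$$\|(u-a_k)-u_k-\theta_k^2w_k\|\le8\theta_k^3 .$$
Choose $\chi_k\in J(u-a_k)$ with $\chi_k(\Delta(u))=\chi_k(w_k)$. By \eqref{mono} and \eqref{i3},
$$\chi_k(\Delta(u))\ge\varphi_k(w_k)-16\theta_k\ge\|\Delta(a)\|-16\theta_0-16\theta_k .$$
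Since $a_k\to0$, any weak$^*$ cluster point $\chi$ of $(\chi_k)$ belongs to $J(u)$. As $0$ is regular, we conclude that $0=\chi(\Delta(u))\ge\|\Delta(a)\|-16\theta_0$.
\end{proof}

Once uniform continuity is available, the usual Euler scheme for dissipative equations applies (compare \cite{Mar}).

\begin{lemma}\label{lflow}
Let $\Delta$ be bounded, uniformly continuous and conservative on $B(0,3r)$. Then there are $c\in X$ and a skew-hermitian operator $S$ such that $\Delta(x)=c+S(x)$ on $B(0,r)$.
\end{lemma}

\begin{proof}
Let $y,z$ be piecewise $C^1$ curves in $B(0,3r)$, and consider the Lipschitz function $f=\|y-z\|$. For almost every $t$, either $f(t)=f'(t)=0$, or $f'(t)=\varphi(y'(t)-z'(t))$ for $\varphi\in J(y(t)-z(t))$. Hence
\begin{equation}\label{ode}
|f'|\le\|y'-\Delta(y)\|+\|z'-\Delta(z)\|\quad\text{almost everywhere.}
\end{equation}
Choose $\tau>0$ with $\tau\sup\|\Delta\|<r$. For $x\in B(0,2r)$, the Euler polygons on $[-\tau,\tau]$ for the problem $y'=\Delta(y)$, $y(0)=x$, stay in $B(0,3r)$. By uniform continuity their errors $\|y'-\Delta(y)\|$ tend uniformly to zero with the mesh. By \eqref{ode} they converge uniformly, and the limit is a solution $t\mapsto\Phi_t(x)$ with $\|\Phi_t(x)-x\|<r$.

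Inequality \eqref{ode} also shows that solutions are unique and that each $\Phi_t$ is isometric on $B(0,2r)$. By uniqueness, $\Phi_{-t}\Phi_t(x)=x$ whenever $x$ and $\Phi_t(x)$ lie in $B(0,2r)$. It follows that $\Phi_t$ maps $B(0,r)$ onto $B(\Phi_t(0),r)$, with inverse $\Phi_{-t}$. By Mankiewicz's theorem $\Phi_t$ is affine on $B(0,r)$, and hence so is $\Delta=\frac{d}{dt}\Phi_t|_{t=0}$. Its linear part is bounded and conservative.
\end{proof}

\begin{lemma}\label{lcont}
If $\Delta:U\to X$ is semi-conservative and vanishes on a ball $B(x_0,r)\subseteq U$, then it vanishes on $U\cap B(x_0,2r)$.
\end{lemma}

\begin{proof}
We may assume $x_0=0$ and $r=1$. Suppose that $a\in U$, $1\le\|a\|<2$ and $w=\Delta(a)\ne0$. The points of $B(0,1)$ are regular by Lemma \ref{lBaire}$(c)$, so $\varphi(w)=0$ for all $y\in B(a,1)$ and $\varphi\in J(y)$. This gives $\|y+tw\|\ge\|y\|$, and by symmetry
\begin{equation}\label{flat}
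\|y+tw\|=\|y\|\qquad\text{whenever }y,\,y+tw\in B(a,1).
\end{equation}
Put $e=a/\|a\|$, and let $\ell$ be the largest number such that $\|e+tw\|=1$ for $|t|\le\ell$. It is finite, and it is positive by \eqref{flat}.

Write $\|a\|=s+s'$ with $0<s<s'<1$. For $|t|\le s'\ell$ we have
$$\|a-(se+tw)\|=\|s'e-tw\|=s'<1,$$
so \eqref{flat} yields $\|se+tw\|=s$. Therefore $\ell\ge s'\ell/s$, a contradiction.
\end{proof}

\begin{theorem}\label{tBanach}
Let $U$ be a domain in a Banach space $X$, and let $\Delta:U\to X$ be a conservative mapping. Then there are $c\in X$ and a bounded real linear skew-hermitian operator $S$ such that
$$\Delta(a)=c+S(a)\qquad(a\in U).$$
If $X$ is separable, it suffices that $\Delta$ be semi-conservative.
\end{theorem}

\begin{proof}
Under either hypothesis the regular points are residual, and $\Delta$ is bounded on a ball $B(x_0,3R)\subseteq U$ (Lemma \ref{lBaire}). Let $K>0$ bound its oscillation there. For each regular $b\in B(x_0,R)$, apply Proposition \ref{pHolder} to $x\mapsto K^{-1}(\Delta(b+Rx)-\Delta(b))$. This gives a modulus of continuity at $b$ which does not depend on $b$. Since these points are dense, $\Delta$ is uniformly continuous on $B(x_0,R)$. It is conservative there by Lemma \ref{lBaire}$(c)$, so Lemma \ref{lflow} shows that $\Delta=c+S$ near $x_0$, with $S$ skew-hermitian.

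The mapping $\Delta-c-S$ is semi-conservative, and the interior $Z$ of its zero set is non-empty. By repeated use of Lemma \ref{lcont}, every ball contained in $U$ with centre in $Z$ lies in $Z$. Thus $Z$ is relatively closed in $U$, and $Z=U$.
\end{proof}

\begin{remark}\label{rsharp}
None of the hypotheses of Theorem \ref{tBanach} can be dropped.

$(a)$ \emph{Completeness.} Give the real smooth functions on the circle the supremum norm, and put $\Delta(f)=(f')^2$. A functional in $J(f-g)$ is a measure carried by the points where $|f-g|$ is maximal, and $f'=g'$ at those points. So $\Delta$ is conservative, but it is not affine.

$(b)$ \emph{Connectedness.} In $\mathbb R^2$ with the maximum norm, let $\Delta=0$ on $B((0,0),\frac14)$ and $\Delta=(0,1)$ on $B((1,0),\frac14)$. This mapping is conservative and has no affine extension.

$(c)$ \emph{Separability in the last assertion.} Let $X$ be the real space $\ell_1(\Gamma)$ with $|\Gamma|=\mathfrak c$, and enumerate it without repetitions as $(x_\alpha)_{\alpha<\mathfrak c}$. Recursively choose distinct $\gamma_\alpha\in\Gamma$ with $\gamma_\alpha$ outside the supports of all $x_\beta$, $\beta\le\alpha$. Let $\Delta(x_\alpha)$ be the unit vector at $\gamma_\alpha$. For $\beta<\alpha$, define $\varphi\in\ell_\infty(\Gamma)$ to be the sign of $x_\alpha-x_\beta$ away from $\gamma_\alpha$, and set $\varphi(\gamma_\alpha)=\varphi(\gamma_\beta)$. Then $\varphi\in J(x_\alpha-x_\beta)$ annihilates $\Delta(x_\alpha)-\Delta(x_\beta)$. Thus $\Delta$ is semi-conservative. It is bounded and non-constant, so it is not affine.
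\end{remark}

\section{Nonlinear local triple derivations on C$^*$-algebras and JB$^*$-triples}

A \emph{JB$^*$-triple} is a complex Banach space $E$ with a continuous product $\{a,b,x\}=L(a,b)x$, symmetric and bilinear in $a,x$ and conjugate linear in $b$, subject to the following axioms. The Jordan identity
\begin{equation}\label{jordan}
[L(a,b),L(x,y)]=L(\{a,b,x\},y)-L(x,\{b,a,y\})
\end{equation}
holds, and each $L(a,a)$ is hermitian, has non-negative spectrum and has norm $\|a\|^2$. We write $Q(a)x=\{a,x,a\}$ and $a^{[3]}=\{a,a,a\}$, and refer to \cite{Chu} for the basic theory.\smallskip

Triple derivations are bounded \cite{BF}, and the surjective complex linear isometries of $E$ are its triple automorphisms \cite{Ka}. By exponentiation, \emph{the triple derivations are exactly the complex linear skew-hermitian operators}.\smallskip

Let $(K_\alpha)$ be the family of weak$^*$-closed ideals of $E^{**}$ which are Cartan factors. Each $K_\alpha$ is an $\ell_\infty$-summand of $E^{**}$. The projections $\pi_\alpha:E^{**}\to K_\alpha$ are weak$^*$-continuous triple homomorphisms, and by the Gelfand--Naimark theorem of Y.~Friedman and B.~Russo \cite{FR86},
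\begin{equation}\label{GN}
\|x\|=\sup_\alpha\|\pi_\alpha(x)\|\qquad(x\in E).
\end{equation}
The Cartan factors of rank one are the Hilbert spaces, with the product $\{a,b,c\}=\frac12(\langle a,b\rangle c+\langle c,b\rangle a)$. Call $K_\alpha$ \emph{Hilbertian} if it has rank one and dimension at least two, and consider the closed ideal
$$\mathcal H(E)=\{x\in E:\pi_\alpha(x)=0\text{ whenever $K_\alpha$ is not Hilbertian}\}.$$
If $E$ is a C$^*$-algebra or a JB$^*$-algebra, each $K_\alpha$ has a unit $e$, for which $L(e,e)$ is the identity. No Hilbertian factor has such an element, so $\mathcal H(E)=\{0\}$ in these cases.\smallskip

We need a theorem of T.~Dang \cite{Dang}: a surjective real linear isometry of a Cartan factor of rank at least two is either complex linear or conjugate linear.

\begin{proposition}\label{pconj}
Every conjugate linear skew-hermitian operator $C$ on a JB$^*$-triple $E$ takes its values in $\mathcal H(E)$. A non-zero operator of this kind exists if, and only if, $\mathcal H(E)\neq\{0\}$.
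\end{proposition}

\begin{proof}
The bitranspose of $C$, also denoted by $C$, is conjugate linear and generates a group of isometries of $E^{**}$. Write $E^{**}=K\oplus_\infty K'$ with $K=K_\alpha$. Take a unit vector $x\in K$, and $z\in K'$ with $\|z\|\le1$. If $\varphi\in J(x)$ vanishes on $K'$, then also $\varphi\in J(x+z)$, whence $\re\varphi C(z)=0$. As $x$ varies these functionals norm $K$, so $C(K')\subseteq K'$. By symmetry $C(K)\subseteq K$.

Suppose that $K$ has rank at least two. For small $t$ the isometry $\exp(tC)|_K$ is close to the identity, so it is complex linear by Dang's theorem. Thus $C|_K$ is both complex linear and conjugate linear, and it vanishes. If $K=\mathbb C$, then $C(\lambda)=\beta\bar\lambda$ with $\re(\beta\bar\lambda^2)=0$ for all $\lambda$, and again $C|_K=0$. Hence $\pi_\alpha C=0$ unless $K_\alpha$ is Hilbertian. This proves the first assertion.

Now suppose $\mathcal H(E)\ne\{0\}$, and choose $\beta$ with $\pi_\beta(\mathcal H(E))\ne\{0\}$. Then $K_\beta$ is Hilbertian. Triple homomorphisms have closed range and $K_\beta$ is reflexive, so $\pi_\beta(E)=K_\beta$. A Hilbert space has no non-trivial triple ideals, so $\pi_\beta(\mathcal H(E))=K_\beta$. Choose $u,v\in\mathcal H(E)$ with orthonormal images in $K_\beta$, and define
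\begin{align*}
y&=2\{u^{[3]},u,v\}-2Q(u)^2v,\\
C(x)&=2\{Q(u)x,u,y^{[3]}\}-2\{Q(y)x,y,u^{[3]}\}.
\end{align*}
The operator $C$ is bounded and conjugate linear, and it induces the zero operator on each non-Hilbertian factor. In a Hilbertian factor, omitting $\pi_\alpha$ from the notation, we have $y=\|u\|^4v-\|u\|^2\langle v,u\rangle u$. Thus $\langle y,u\rangle=0$ and
$$C(x)=\|u\|^2\|y\|^2\big(\langle u,x\rangle y-\langle y,x\rangle u\big),\qquad\langle C(x),x\rangle=0 .$$
So $\exp(tC)$ induces an isometry on every $K_\alpha$, and $C$ is skew-hermitian by \eqref{GN}. The operator induced on $K_\beta$ is non-zero.
\end{proof}

\begin{theorem}\label{tJB}
Let $U$ be a domain in a JB$^*$-triple $E$. A mapping $\Delta:U\to E$ is conservative if, and only if,
$$\Delta(a)=c+\delta(a)+C(a)\qquad(a\in U),$$
where $c\in E$, $\delta$ is a triple derivation, and $C$ is a conjugate linear skew-hermitian operator with values in $\mathcal H(E)$. In particular, every mapping satisfying \eqref{incr} has this form.

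All conservative mappings on $U$ are triple derivations plus constants if, and only if, $\mathcal H(E)=\{0\}$.
\end{theorem}

\begin{proof}
Mappings of the displayed form are conservative. Conversely, Theorem \ref{tBanach} gives $\Delta=c+S$ with $S$ skew-hermitian. Multiplication by $i$ is an isometry, so $x\mapsto-iS(ix)$ is skew-hermitian too. Hence so are
$$\delta(x)=\tfrac12\big(S(x)-iS(ix)\big)\quad\text{and}\quad C(x)=\tfrac12\big(S(x)+iS(ix)\big).$$
The first is complex linear, and is therefore a triple derivation. The second is conjugate linear. Since $U$ is open, $\Delta$ determines $c$, $\delta$ and $C$. The remaining assertions follow from Proposition \ref{pconj}.
\end{proof}

We can now remove the unit, continuity and linearity from the theorems of \cite{BFGP}, and replace the whole algebra by any domain.

\begin{corollary}\label{cCstar}
Let $E$ be a C$^*$-algebra or a JB$^*$-algebra, $U\subseteq E$ a domain, and $\Delta:U\to E$ any mapping. The following are equivalent:
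\begin{enumerate}[$(a)$]
\item for all $a,b\in U$, some triple derivation maps $a-b$ to $\Delta(a)-\Delta(b)$;
\item $\Delta$ is conservative;
\item $\Delta$ is the restriction of a triple derivation plus a constant.\hfill$\Box$
\end{enumerate}
\end{corollary}

On a general JB$^*$-triple the term $C$ vanishes whenever $U=E$ and $\Delta(ia)=i\Delta(a)$ for all $a$. This is automatic under hypotheses of 2-local type. Since Theorem \ref{tBanach} uses no complex structure, it also applies to \emph{real JB$^*$-triples}, that is, closed real subtriples of JB$^*$-triples. The question from \cite{HKPR} mentioned in the introduction is therefore answered over both fields.

\begin{corollary}
Every 2-local triple derivation $\Delta$ on a real JB$^*$-triple $E$ is a real linear triple derivation.
\end{corollary}

\begin{proof}
By \cite{IKR}, the complexification $E_{\mathbb C}$ is a JB$^*$-triple containing $E$ isometrically. Triple derivations on $E$ extend complex linearly to triple derivations on $E_{\mathbb C}$, so they are skew-hermitian. Thus $\Delta$ is conservative and $\Delta(0)=0$. By Theorem \ref{tBanach} it is bounded and real linear. Its complex linear extension agrees at $a+ib$ with the extension of any triple derivation matching $\Delta$ at $a$ and $b$. This extension is therefore skew-hermitian, and hence a triple derivation.
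\end{proof}

\begin{remark}
The term $C$ can occur under the stronger hypothesis \eqref{incr}. On the Hilbert space $\mathbb C^2$, the mapping $C(z_1,z_2)=(\bar z_2,-\bar z_1)$ satisfies $\langle C(z),z\rangle=0$, so each of its values is attained by a skew-adjoint matrix. This rank-one phenomenon is known from the study of real linear local triple derivations in \cite{FMP}.

It is also essential that $\Delta$ take its values in $E$. If $e_1,e_2$ are orthonormal, every complex linear mapping $\mathbb Ce_1\to\mathbb Ce_2$ satisfies the ternary Leibniz rule. With these derivations, \emph{every} mapping $\mathbb Ce_1\to\mathbb Ce_2$ satisfies \eqref{incr}.
\end{remark}

\section{Nonlinear weak$^*$-local triple derivations on JBW$^*$-triples}

Let $M\ne\{0\}$ be a JBW$^*$-triple, that is, a JB$^*$-triple with a predual $M_*$. Put $J_*(x)=J(x)\cap M_*$. A mapping is \emph{normally conservative} if \eqref{cons} holds for all $\varphi\in J_*(a-b)$. This set may be empty, and the analogue of Theorem \ref{tBanach} fails in general dual spaces. For instance, every linear mapping on $\ell_1=c_0^*$ which vanishes on the finitely supported vectors is normally conservative. We must therefore use the triple structure.\smallskip

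We recall some standard facts from \cite{Chu,FR85,Horn}. The triple product of $M$ is separately weak$^*$-continuous. A tripotent $e=e^{[3]}$ decomposes $M$ into the eigenspaces $M_j(e)$ of $L(e,e)$ for the eigenvalues $j/2$, $j=0,1,2$. The corresponding projections $P_j(e)$ are contractive. With $M_j(e)=\{0\}$ for all other $j$, the Peirce rules are
$$\{M_i(e),M_j(e),M_k(e)\}\subseteq M_{i-j+k}(e).$$
For $x\in M_2(e)$ and $z\in M_0(e)$ we have $L(x,z)=L(z,x)=0$ and $\|x+z\|=\max\{\|x\|,\|z\|\}$. The space $M_2(e)=Q(e)M$ is a JBW$^*$-algebra with unit $e$, and $J_*(e)$ consists of its normal states composed with $P_2(e)$.

Every $a\ne0$ is positive in $M_2(r(a))$, where the range tripotent $r(a)$ lies in the weak$^*$-closed subtriple generated by $a$. A tripotent $u$ is \emph{complete} if $M_0(u)=\{0\}$, and every tripotent is dominated by a complete one. If $\|a\|=1$ and $u\ge r(a)$ is complete, then $u_\pm=a\pm i(u-a^2)^{1/2}$, computed in $M_2(u)$, are unitaries of that algebra. They are therefore complete tripotents of $M$, and $a=\frac12(u_++u_-)$. Thus \emph{every element of $M$ is a real multiple of a sum of two complete tripotents}.

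\begin{lemma}\label{lplane}
Let $\Delta$ be normally conservative on $B(b,r)\subseteq M$.
\begin{enumerate}[$(a)$]
\item If $e\ne0$ is a tripotent, $\varphi\in J_*(e)$, $z\in M_0(e)$ and $\|z\|<r$, then $\re\varphi\Delta(b+z)=\re\varphi\Delta(b)$.
\item Let $k_1,k_2\in M$ and $\varphi_1,\varphi_2\in M_*$. Suppose that, for every real $s$, the vector $k(s)=(\cos s)k_1+(\sin s)k_2$ has norm one and $(\cos s)\varphi_1+(\sin s)\varphi_2\in J_*(k(s))$. Then the two functions
$$(h_1,h_2)\mapsto\re\varphi_j\Delta(b+h_1k_1+h_2k_2)$$
are affine on the disc $h_1^2+h_2^2<r^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $(a)$, assume $z\ne0$. The functional $\varphi$ norms both $\|z\|e$ and $\|z\|e+z$, so both sides equal $\re\varphi\Delta(b-\|z\|e)$. In $(b)$, the two functions are the coordinates of a conservative mapping on a disc in the Euclidean plane, and Theorem \ref{tBanach} applies.
\end{proof}

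The linear case follows from a gliding hump argument.

\begin{proposition}\label{plin}
Every normally conservative real linear mapping $T:M\to M$ is bounded and skew-hermitian.
\end{proposition}

\begin{proof}
By Lemma \ref{lBaire}$(a)$ and $(c)$, it suffices to show that $T$ is semi-conservative. Let $\|a\|=1$. We seek $\varphi\in J(a)$ with $\re\varphi T(a)=0$. We work in the commutative von Neumann algebra generated by $a$ in $M_2(r(a))$, where $0\le a\le1$. If the spectral projection $e$ of $a$ for $\{1\}$ is non-zero, any $\varphi\in J_*(e)\subseteq J_*(a)$ will do.

Otherwise, the spectral projection $e_n$ for $[1-\frac1n,1-\frac1{n+1})$ is non-zero for all $n$ in an infinite set $\Lambda$. The weak$^*$ sum $y=\sum_{n\in\Lambda}n(a-1)e_n$ exists, because its terms are mutually orthogonal contractions. For $n\in\Lambda$ we have
$$a-y/n\in e_n+M_0(e_n).$$
Choose $\varphi_n\in J_*(e_n)$. The real functional $\re\varphi_nT$ vanishes at $e_n$ by hypothesis, and on $M_0(e_n)$ by Lemma \ref{lplane}$(a)$. Hence
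$$|\re\varphi_nT(a)|=\tfrac1n|\re\varphi_nT(y)|\le\tfrac1n\|T(y)\|.$$
Also $\varphi_n(a)\ge1-\frac1n$. Any weak$^*$ cluster point of $(\varphi_n)$ in $M^*$ is therefore the required functional.
\end{proof}

\begin{lemma}\label{lline}
Let $\Delta$ be normally conservative on $B(b,2r)\subseteq M$, and let $v$ be a complete tripotent. Then $t\mapsto\Delta(b+tv)$ is affine on $(-r,r)$.
\end{lemma}

\begin{proof}
Fix $t_1,t_2\in(-r,r)$ and $\lambda\in[0,1]$. Put $t_0=\lambda t_1+(1-\lambda)t_2$ and
$$y=\Delta(b+t_0v)-\lambda\Delta(b+t_1v)-(1-\lambda)\Delta(b+t_2v).$$
For $\varphi\in J_*(v)$, apply Lemma \ref{lplane}$(b)$ to the vectors $v,iv$ and the functionals $\varphi,-i\varphi$. It gives $\varphi(y)=0$. Thus $P_2(v)y=0$, and $y\in M_1(v)$ by completeness.

Suppose $y\ne0$, and let $w=r(y)\in M_1(v)$. The Peirce rules for $v$ give $Q(w)M_2(v)=\{0\}$ and $Q(w)M_1(v)\subseteq M_1(v)$. Hence $M_2(w)\subseteq M_1(v)$ and $P_2(w)v=0$. We may therefore write
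$$v=q+z,\qquad q=2\{w,w,v\}\in M_1(w),\quad z\in M_0(w),\quad\|z\|\le1 .$$
Define
$$R=2L(w,v)=2L(w,q),\qquad S=2L(v,w)=2L(q,w),\qquad\delta=S-R .$$
By \eqref{jordan}, $\delta$ is a triple derivation, and it is weak$^*$-continuous. The Peirce rules for the complete tripotent $v$ give $R^2=S^2=0$, so $\delta^2=-RS-SR$. With respect to $w$, the operator $R$ raises the Peirce index by one and $S$ lowers it by one. Thus $\delta^2$ commutes with $P_2(w)$.

For $x\in M_2(w)$ we have $Rx=0$ and $\{v,q,x\}=\{v,v,x\}=x/2$. By \eqref{jordan},
$$-\delta^2x=[R,S]x=2L(w,w)x-2L(v,q)x=x .$$
In particular $\delta^2w=-w$, while $\delta w=Sw=q$. Let $\psi\in J_*(w)$. Since $\psi=\psi P_2(w)$, we also have $\psi\delta^2=-\psi$. Consequently
$$\exp(s\delta)w=(\cos s)w+(\sin s)q,\qquad\psi\exp(-s\delta)=(\cos s)\psi-(\sin s)\psi\delta .$$
As $\exp(s\delta)$ is a surjective isometry, Lemma \ref{lplane}$(b)$ applies to the vectors $w,q$ and the functionals $\psi,-\psi\delta$. So $t\mapsto\re\psi\Delta(b+tq)$ is affine on $(-r,r)$. By Lemma \ref{lplane}$(a)$, applied on $B(b+tq,r)$, this function equals $\re\psi\Delta(b+tv)$.

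It follows that $\re\psi(y)=0$ for every normal state $\psi$ of $M_2(w)$. This is impossible, because $y$ is positive and non-zero in $M_2(w)$.
\end{proof}

\begin{theorem}\label{tJBW}
Every normally conservative mapping $\Delta$ on a domain $U$ of a JBW$^*$-triple $M$ is conservative, and so has the form given in Theorem \ref{tJB}. If $M$ is a von Neumann algebra or a JBW$^*$-algebra, then $\Delta$ is the restriction of a triple derivation plus a constant.
\end{theorem}

\begin{proof}
It suffices to show that $\Delta$ is conservative on every ball $V\subseteq U$. Theorem \ref{tBanach} then represents $\Delta$ on each ball as a constant plus a skew-hermitian operator, and these representations agree because $U$ is connected. After a translation, we may assume that $V$ is centred at $0$.

Let $b\in V$, and let $v_1,\dots,v_n$ be complete tripotents. By Lemma \ref{lline}, the mapping $(t_1,\dots,t_n)\mapsto\Delta(b+\sum t_jv_j)$ is separately affine on a small cube about $0$. It is therefore a polynomial there, of degree at most one in each variable. Every finite-dimensional real subspace $F$ of $M$ lies in the real span of finitely many complete tripotents. So $\Delta$ is locally polynomial on the convex set $F\cap V$, and hence polynomial on it.

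Every vector is a real multiple of a sum of two complete tripotents. Thus this polynomial has degree at most two on every line through $0$, and so it has degree at most two. The polynomials obtained for different $F$ are compatible. Therefore
$$\Delta(a)=c+T(a)+G(a,a)\qquad(a\in V),$$
where $T:M\to M$ is real linear and $G:M\times M\to M$ is symmetric and real bilinear. Neither is yet known to be continuous.

Let $b\in M$, $x\ne0$ and $\varphi\in J_*(x)$. For all small $s,t>0$,
\begin{align*}
0&=\re\varphi\big(\Delta(sb+tx)-\Delta(sb)\big)\\
&=\re\varphi\big(tT(x)+2st\,G(b,x)+t^2G(x,x)\big).
\end{align*}
Comparing coefficients shows that $T$ and all the mappings $G(b,\cdot)$ are normally conservative. By Proposition \ref{plin} they are skew-hermitian. The identity
$$\Delta(a)-\Delta(b)=T(a-b)+G(a+b,a-b)\qquad(a,b\in V)$$
now shows that $\Delta$ is conservative on $V$. The last assertion follows from Corollary \ref{cCstar}.
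\end{proof}

A mapping $\Delta:M\to M$, not assumed linear, is a \emph{weak$^*$-2-local triple derivation} if for all $a,b\in M$ and $\varphi\in M_*$ there is a triple derivation $\delta$ with $\varphi\Delta(a)=\varphi\delta(a)$ and $\varphi\Delta(b)=\varphi\delta(b)$. Our last result includes the solution to Problem \ref{pb2}.

\begin{corollary}
On a JBW$^*$-triple, every weak$^*$-local triple derivation and every weak$^*$-2-local triple derivation is a continuous linear triple derivation.
\end{corollary}

\begin{proof}
In both cases, given $a,b\in M$ and $\varphi\in M_*$, some triple derivation $\delta$ satisfies $\varphi(\Delta(a)-\Delta(b))=\varphi\delta(a-b)$. So $\Delta$ is normally conservative. Moreover $\Delta(0)=0$ and $\Delta(ia)=i\Delta(a)$. This holds by linearity in the first case, and by testing the pair $a,ia$ in the second. In the representation supplied by Theorem \ref{tJBW} we therefore have $c=0$ and $C=0$.
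\end{proof}

\end{document}
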